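\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\title{Homeomorphism group of a Polish space as a multiply transitive group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $n\ge2$. A space is $n$-homogeneous if its homeomorphisms act
transitively on its $n$-element subsets. Burgess asked whether an
$n$-homogeneous continuum has to be $(n+1)$-homogeneous.

Theorem \ref{main} answers the same question for connected Polish spaces,
in the negative and for every $n$. There is a complete separable length
space in which every bijection between $n$-element subsets extends to a
bi-Lipschitz homeomorphism, but which is not $(n+1)$-homogeneous. The space
is not locally compact, and the case of continua is left open.
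\end{abstract}
\maketitle

Let $X$ be a topological space and $n\ge1$ an integer. One calls $X$
$n$-{\sl homogeneous} if any $n$-element subset can be carried onto any
other by a homeomorphism of $X$. One calls it {\sl strongly
$n$-homogeneous} if every bijection between two such subsets is induced by
a homeomorphism. A {\sl Polish space} is a separable, completely metrizable
space.

Connected manifolds of dimension $\ge2$, the Hilbert cube and the Menger
curve have both properties for all $n$. A question of C.E.Burgess (Problem
84 of the list on continua in \cite{Pearl}) asks whether, for $n\ge2$,
every $n$-homogeneous continuum is $(n+1)$-homogeneous. We settle this
question with completeness in place of compactness. By Theorem \ref{main},
for each $n$ there is a path connected, locally path connected Polish space
which is strongly $n$-homogeneous and is not $(n+1)$-homogeneous. We know
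of no earlier Polish example for any $n\ge2$. We do not settle the original
question on continua.

The closest results known to us are the following.
\begin{itemize}
\item G.S.Ungar \cite{Ungar} proved that a $2$-homogeneous metric continuum
is locally connected, and that an $n$-homogeneous one other than the circle
is strongly $n$-homogeneous.
\item K.Kuperberg, W.Kuperberg and W.R.R.Transue \cite{KKT} proved that the
square of the Menger curve, which is homogeneous and locally connected, is
not $2$-homogeneous. This covers the case $n=1$.
\item J.van Mill \cite{vM11} constructed a Polish space which is strongly
$n$-homogeneous for every $n$, but is not countable dense homogeneous.
\item For extension of partial isomorphisms or isometries, consecutive
degrees of homogeneity are known to differ. See M.Droste and H.D.Macpherson
\cite{DM} for graphs, and N.Lebedeva and A.Petrunin \cite{LP} for the
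example of the measure algebra.
\end{itemize}

In the last item an invariant relation is a part of the data. In our
setting a relation on $n+1$ points has to be recovered from the topology
alone, and it must leave no trace on $n$ points.

{\sc Example.} The topology of the circle remembers which pairs of points
separate each other. So the circle is strongly $3$-homogeneous and not
strongly $4$-homogeneous. This invariant says nothing about unordered sets:
the circle is $n$-homogeneous for all $n$.

Our relation says that, for any neighborhoods of the given points, one
essential loop can be deformed into each of them. Deformations of small
loops were used to distinguish pairs of points in \cite{KKT}. The space is
built in the manner of Urysohn \cite{Urysohn} and Fra\"{\i}ss\'e
\cite{Fraisse}, amalgamating over a distinguished class of substructures as
in \cite{Hrushovski}. It comes with countably many two-sheeted coverings,
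and an $(n+1)$-ary function restricts the places where each covering can be
non-trivial on small loops. The homeomorphisms are produced by a
bi-Lipschitz back-and-forth argument. For the Urysohn space itself such
arguments are due to W.Kubi\'s and M.Rubin \cite{KR}.

\section{Metric spaces with doubles: splitting and gluing}

Fix $n\ge1$. A map or a function is {\sl short} if it is $1$-Lipschitz. By
a {\sl tuple} in a metric space we mean an $(n+1)$-tuple
$\bar u=(u_0,\dots,u_n)$. Set
$$d(\bar u,\bar v):=\sum_id(u_i,v_i),\qquad
m(\bar u):=\min_{i\ne j}d(u_i,u_j).$$
The function $m$ is short.

A {\sl double} of a metric space $A$ is a metric space $\tilde A$ with an
isometric involution $p\mapsto-p$ without fixed points and a surjection
$\pi:\tilde A\to A$ such that
$$d(\pi p,\pi q)=\min\{d(p,q),d(p,-q)\}.$$
The fibres of $\pi$ are the pairs $\{p,-p\}$. The {\sl height}
$h(\pi p):=\frac12d(p,-p)$ is a short function on $A$. For $\theta\ge1$,
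the double is $\theta$-{\sl split} over a subset $P\subseteq A$ if $\pi$
has a section $\sigma$ over $P$ such that
$$d(\sigma u,\sigma v)\le\theta\,d(u,v)\quad\text{and}\quad
h(u)+h(v)\le\theta\,d(\sigma u,-\sigma v)\quad\text{for all }u,v\in P.$$
Both inequalities are automatic for $u=v$. Over a finite set, any double is
$\theta$-split for some $\theta$.

A {\sl structure} consists of a non-empty metric space $A$, a function
$\rho:A^{n+1}\to[0,\infty)$ and a set $J_A$ of {\sl labels}. Each label
$\alpha$ carries a rational number $r_\alpha>0$ and a double $A_\alpha$ of
$A$, of height $h_\alpha$. We require that
\begin{itemize}
\item[(S1)] $h_\alpha\ge r_\alpha$ for all $\alpha$;
\item[(S2)] $\rho$ is short and $\rho\le m$;
\item[(S3)] $\rho(\bar u)\le\sum_ih_\alpha(u_i)$ for all $\bar u$ and all
$\alpha$.
\end{itemize}
A structure, or a subset of it, is {\sl strict} if $\rho>0$ on all its
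tuples of pairwise distinct points. A structure is {\sl rational} if all
distances in $A$ and in the $A_\alpha$, and all values of $\rho$, are
rational. It is {\sl finite} (resp., {\sl countable}) if both $A$ and $J_A$
are.

A {\sl substructure} $A$ of $B$ is obtained by restricting to a non-empty
set of points and to a set of labels. It is $\theta$-{\sl closed} in $B$ if
the doubles of all labels in $J_B\smallsetminus J_A$ are $\theta$-split
over $A$. We write $A\le B$ if $A$ is $1$-closed in $B$. This relation is
transitive. A single point with no labels is always $1$-closed.

For $\lambda\ge1$, a $\lambda$-{\sl embedding} $f:A\to B$ consists of an
injection of points, an injection of labels preserving the numbers
$r_\alpha$ (which we treat as an inclusion), and maps
$f_\alpha:A_\alpha\to B_\alpha$ that cover $f$ and commute with the
involutions. Each distance in $A$ or in an $A_\alpha$, and each value of
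$\rho$, must be multiplied by a factor in $[1/\lambda,\lambda]$. The image
of $f$ is a substructure, and the inverse map is a $\lambda$-embedding of
it. If a label of $A$ is $\theta$-split over $P\subseteq A$, then it is
$\lambda^2\theta$-split over $f(P)$.

\vspace{4mm}

We shall use three elementary constructions.

(i) Let $Y,Z$ be metric spaces, $S\subseteq Z$ be finite and non-empty, and
$j:S\to Y$ be short and injective. Let $Y\cup_jZ$ be the result of
identifying each $s\in S$ with $js$, with the metric of shortest chains.
Let $g:Z\to Y\cup_jZ$ be the natural injection. As $j$ is short, $Y$ is
embedded isometrically, and
\begin{align}
d(gz,y)&=\min_{s\in S}\,[d(z,s)+d(js,y)],\label{one}\\
d(gz,gz')&=\min\Big\{d(z,z'),\
\min_{s,s'\in S}[d(z,s)+d(js,js')+d(s',z')]\Big\}.\label{two}
\end{align}

(ii) Suppose in addition that $j$ lifts to a short map $\tilde\jmath$ into
a double $\tilde Y$ of $Y$. Attach two copies of $Z$ to $\tilde Y$, along
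$\tilde\jmath$ and $-\tilde\jmath$. Denote their natural maps by $\tilde g$
and $-\tilde g$. Then (\ref{one}) and (\ref{two}) hold for $\tilde g$ and
$\tilde\jmath$, while
\begin{equation}\label{three}
d(\tilde gz,-\tilde gz')=\min_{s,s'\in S}\,
[d(z,s)+d(\tilde\jmath s,-\tilde\jmath s')+d(s',z')].
\end{equation}
Comparing these formulas, we see that the result is a double of $Y\cup_jZ$
extending $\tilde Y$. Put $z=z'$ in (\ref{three}) and use
$d(z,s)+d(s',z)\ge d(-\tilde\jmath s',-\tilde\jmath s)$. This gives
\begin{equation}\label{four}
h(gz)\ge\min_{s\in S}h(js)\qquad\text{and}\qquad
h(gz)\ge d(z,S)=d(gz,Y).
\end{equation}

(iii) Let $\rho$ be a short function on the tuples of a finite subset $Y$
of a metric space. Then
$\hat\rho(\bar u):=\max_{\bar y\in Y^{n+1}}[\rho(\bar y)-d(\bar y,\bar u)]$
is a short extension of $\rho$. Any short function which is $\ge\rho$ on
$Y^{n+1}$ is $\ge\hat\rho$ everywhere.

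\begin{lemma}\label{amalgam}
Let $B,C$ be finite strict structures, $A$ be a $\theta$-closed
substructure of $B$, and $f:A\to C$ be a $\lambda$-embedding with
$\tau$-closed image. Then there is a finite strict structure $D\ge C$ such
that $f$ extends to a $\lambda\theta\tau$-embedding $g:B\to D$ with
$\tau$-closed image.

If $B,C$ are rational and $\lambda=\theta=\tau=1$, then $D$ can be chosen
rational.
\end{lemma}
{\it Proof.} We add first the missing labels and then the missing points.

{\sl Step 1.} Let $\alpha\in J_B\smallsetminus J_A$ have height $h$, and
let $\sigma$ be a section showing that it is $\theta$-split over $A$. For
$s,s'\in A$ put
$$w(s,s):=2\lambda h(s),\qquad
w(s,s'):=\lambda\theta\,d(\sigma s,-\sigma s')\quad(s\ne s').$$
Then $w$ is symmetric, and
$$w(s,s')\ge d(fs,fs'),\qquad w(s,s')\ge\lambda(h(s)+h(s')).$$
For $c,c'\in C$ put
$$e(c,c'):=\min_{s,s'\in A}[d(c,fs)+w(s,s')+d(fs',c')],\qquad
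\varphi(c):=\min_{s\in A}[d(c,fs)+\lambda h(s)].$$
Let $C_\alpha:=C\times\{\pm\}$, with distance $d$ between points of equal
sign and $e$ between points of opposite signs. We have $e>0$, $e\ge d$ and
$e(c,c'')\le d(c,c')+e(c',c'')$. Hence this is a metric, and $C_\alpha$ is
a double of $C$. Moreover,
$$e(c,c')\ge\varphi(c)+\varphi(c'),\qquad e(c,c)=2\varphi(c).$$
So $C_\alpha$ has height $\varphi\ge r_\alpha$ and is $1$-split over $C$.
To check (S3), let $s_i$ attain the minimum in $\varphi(c_i)$. Then
$$\rho_C(\bar c)\le d(\bar c,f\bar s)+\rho_C(f\bar s)
\le d(\bar c,f\bar s)+\lambda\rho_B(\bar s)\le\sum_i\varphi(c_i).$$

Define $f_\alpha(\pm\sigma s):=(fs,\pm)$. The ratio of $d(fs,fs')$ to
$d(\sigma s,\sigma s')$, for $s\ne s'$, and the ratio of $w(s,s')$ to
$d(\sigma s,-\sigma s')$ both lie in $[1/(\lambda\theta),\lambda\theta]$.
By the definition of $e$ and the triangle inequality in $B_\alpha$, so does
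the ratio of $e(fs,fs')$ to $d(\sigma s,-\sigma s')$.

Do this for every $\alpha\in J_B\smallsetminus J_A$. The original $C$ is
$1$-closed in the enlarged one, and the labels of $C$ outside the image of
$f$ have not changed. Thus we may assume that $J_A=J_B$ and that $f$ is a
$\lambda_1$-embedding, where $\lambda_1:=\lambda\theta$.

{\sl Step 2.} Put $L:=\lambda_1\tau$, and let $LB$ be $B$ with its metric
$d_B$ multiplied by $L$. Set $D:=C\cup_fLB$ and $J_D:=J_C$. By (\ref{two}),
the natural map $g:B\to D$ multiplies distances by factors in
$[1/\lambda_1,L]$.

For $\alpha\in J_B$ set $D_\alpha:=C_\alpha\cup_{f_\alpha}LB_\alpha$. This
is a double of $D$, because a chain in (\ref{one}) or (\ref{two}) can be
lifted link by link without changing its length. The natural map $g_\alpha$
also multiplies distances by factors in $[1/\lambda_1,L]$. A chain in
(\ref{two}) from $g_\alpha p$ to $-g_\alpha p$ either has length
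$L\,d(p,-p)\ge2r_\alpha$, or passes through some $q\in C_\alpha$. In the
second case its length is at least
$$d(g_\alpha p,q)+d(q,-g_\alpha p)=d(-g_\alpha p,-q)+d(q,-g_\alpha p)
\ge d(q,-q)\ge2r_\alpha.$$
So (S1) holds.

For $\alpha\in J_C\smallsetminus J_B$ choose a section $\sigma$ showing
that $\alpha$ is $\tau$-split over $f(A)$. The map $\sigma f$ is short for
the metric $Ld_B$. So construction (ii) gives a double $D_\alpha$, which
satisfies (S1) by (\ref{four}). Put
$$k(b):=\min_{s\in A}[Ld_B(b,s)+h_\alpha(fs)/\tau].$$
By (\ref{two}) and (\ref{three}),
$$d(\tilde gb,\tilde gb')\le\tau\,d(gb,gb'),\qquad
d(\tilde gb,-\tilde gb')\ge k(b)+k(b').$$
In particular, $k(b)\le h_\alpha(gb)$. Since $h_\alpha$ is short, also
$h_\alpha(gb)\le\tau k(b)$. Therefore $\alpha$ is $\tau$-split over $g(B)$.

It remains to define $\rho_D$. The function
$\rho'(g\bar b):=\rho_B(\bar b)/L$ on the tuples of $g(B)$ is short and is
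$\le m$. It satisfies (S3) for $\alpha\in J_B$, as $g_\alpha$ divides
heights by at most $L$. For any other $\alpha$, let $s_i$ attain the
minimum in $k(b_i)$. Then
$$\rho_B(\bar b)\le d_B(\bar b,\bar s)+\lambda_1\rho_C(f\bar s)
\le\sum_i[d_B(b_i,s_i)+\lambda_1h_\alpha(fs_i)]\le L\sum_ik(b_i),$$
so $\rho'$ satisfies (S3) for this $\alpha$ too.

By finiteness and strictness, there is a rational $\varepsilon\in(0,1]$
such that $\varepsilon m$ satisfies (S3) on $D$, is $\le\rho_C$ on $C$, and
is $\le\rho'$ on $g(B)$. Put
$$\rho_D:=\max\{\varepsilon m,\ \widehat{\rho_C},\ \widehat{\rho'}\}.$$
By (iii), $D$ is now a strict structure. Given tuples $\bar b$ in $B$ and
$\bar c$ in $C$, formula (\ref{one}) provides $\bar s$ in $A$ with
$d(g\bar b,\bar c)=Ld_B(\bar b,\bar s)+d(f\bar s,\bar c)$. Hence
\begin{align*}
\rho'(g\bar b)&\le\rho_C(f\bar s)+d_B(\bar b,\bar s)
\le\rho_C(\bar c)+d(g\bar b,\bar c),\\
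\rho_C(\bar c)&\le L\rho_B(\bar s)+d(f\bar s,\bar c)
\le L\rho_B(\bar b)+d(g\bar b,\bar c).
\end{align*}
The first line shows that $\rho_D$ extends $\rho_C$. The second shows that
$\rho_B(\bar b)/L\le\rho_D(g\bar b)\le L\rho_B(\bar b)$. Thus $g$ is an
$L$-embedding. If $\lambda=\theta=\tau=1$, all the above formulas preserve
rationality. \qed

\begin{lemma}\label{rational}
Let $C\le D$ be finite strict structures, $C$ be rational, and $\nu>1$.
Then there is a $\nu$-embedding of $D$ onto a rational strict structure
$D^\circ\ge C$ which is the identity on $C$.
\end{lemma}
{\it Proof.} Treat all distances in $D$ and in the $D_\alpha$, and all
values of $\rho$, as unknowns. For each pair $p,q\in D_\alpha$ record a
sign for which $d(p,\pm q)$ is minimal. For each label outside $J_C$ record
a section showing that it is $1$-split over $C$. With these choices fixed,
the axioms of a structure and the condition $C\le D$ form a finite system
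of linear equations and inequalities with rational coefficients.

Rational points are dense in the solution set of such a system. The
unknowns that vanish in $D$ are the distances from a point to itself and
the values of $\rho$ on tuples with $m=0$, and these vanish in every
solution. So any rational solution close enough to the given one will do.
\qed

\section{The generic structure and its completion}

Call a structure {\sl finitary} if, over each finite set of points, all but
finitely many of its labels are $1$-split. In a finitary structure any
finite set of points and labels lies in a finite $1$-closed substructure:
one adds the exceptional labels.

\begin{lemma}\label{generic}
There is a countable, rational, strict, finitary structure $M$ with the
following properties, for every finite $C\le M$.
\begin{enumerate}
\item If $D\ge C$ is finite, rational and strict, then the identity of $C$
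extends to a $1$-embedding $D\to M$ with $1$-closed image.
\item If $N\ge C$ is countable, rational, strict and finitary, then the
identity of $C$ extends to a $1$-embedding $N\to M$.
\end{enumerate}
\end{lemma}
{\it Proof.} We build finite rational strict structures
$M_0\le M_1\le\cdots$, starting from a point with no labels. For each $k$
there are, up to isomorphism over $C$, countably many pairs $(C,D)$ with
$C\le M_k$ and $D$ as in (1). We arrange that each pair is treated at some
stage $l\ge k$. At that stage $C\le M_l$, and Lemma \ref{amalgam} gives
$M_{l+1}\ge M_l$ containing a $1$-closed copy of $D$ over $C$.

Let $M$ be the union. Each $M_l$ is $1$-closed in $M$, so $M$ is finitary
and satisfies (1). For (2), exhaust $N$ by finite $1$-closed substructures
$C=N_0\le N_1\le\cdots$ and apply (1) repeatedly. \qed

\vspace{4mm}

From here on, $X$ is the completion of $M$, and $X_\alpha$ is the
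completion of $M_\alpha$. The involutions, the projections and $\rho$
extend by continuity. By (S1) the involutions still have no fixed points.
The projections $X_\alpha\to X$ are onto, since a sequence with summable
steps lifts to a sequence with the same steps. So $X$ is a structure with
the same labels as $M$. It will turn out not to be strict.

Each open ball of radius $r_\alpha/2$ in $X_\alpha$ projects isometrically
onto a ball in $X$ and is disjoint from its opposite. Hence
$X_\alpha\to X$ is a two-sheeted covering.

\begin{lemma}\label{attach}
Let $C\le M$ be finite, $Z$ be a countable metric space with rational
distances, and $S\subseteq Z$ be finite and non-empty. Let $j:S\to C$ be a
short injection which has a short lift to $C_\alpha$ for each
$\alpha\in J_C$. Then $C\cup_jZ$ embeds isometrically into $M$ over $C$, in
such a way that on the tuples of the image
$$\rho(\bar u)\ge\psi(\bar u):=
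\min\Big\{m(\bar u),\sum_id(u_i,C)\Big\}.$$
In particular, $j$ extends to a short map from the completion of $Z$ to
$X$.
\end{lemma}
{\it Proof.} Give $N:=C\cup_jZ$ the labels of $C$, the doubles of
construction (ii), and the function $\max\{\psi,\widehat{\rho_C}\}$. This
function extends $\rho_C$. The axioms (S1)--(S3) follow from (\ref{four})
and (iii). The structure $N$ is rational and strict. It has no new labels,
so it is finitary and $C\le N$. Apply Lemma \ref{generic} (2). \qed

\begin{lemma}\label{length}
\begin{enumerate}
\item $X$ is a length space. In particular, it is path connected and
locally path connected.
\item For any finite strict subset $P\subset X$ and any non-empty open
$U\subseteq X$ there is $w\in U\smallsetminus P$ such that $P\cup\{w\}$ is
strict.
\end{enumerate}
\end{lemma}
{\it Proof.} (1) Distinct points $u,v\in M$ have lifts at distance $d(u,v)$
in every double. So Lemma \ref{attach} applies to
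$Z=[0,d(u,v)]\cap\mathbb Q$ and its two ends, and gives a path of length
$d(u,v)$ from $u$ to $v$. Concatenating such paths along a rapidly
converging sequence, we join any point of $X$ to a point of $M$ by a path
of arbitrarily small length.

(2) Choose $u\in M\cap U$ and a rational $\eta>0$ such that $U$ contains
the closed $\eta$-ball about $u$ and distinct points of $P$ are at least
$2\eta$ apart. For $p\in P$ choose $p^\circ\in M$ with
$d(p,p^\circ)<\eta/(2n)$. Take a finite $C\le M$ containing $u$ and all the
$p^\circ$. Apply Lemma \ref{attach} to $Z=\{u,w\}$ and $S=\{u\}$, with
$d(u,w)=\eta$.

We get $w\in U$ with $d(w,C)=\eta$, so $w\notin P$. On any tuple formed by
$w$ and $n$ distinct points $p^\circ$ we have $\rho\ge\psi=\eta$. Replacing
each $p^\circ$ by $p$ changes $\rho$ by less than $\eta/2$. \qed

\section{Homeomorphism group as a multiply transitive group}

This section and the next one are devoted to our main result.

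\begin{theorem}\label{main}
For every $n\ge1$ there is a complete separable length space $X$ with more
than one point such that every bijection between $n$-element subsets of $X$
extends to a bi-Lipschitz homeomorphism of $X$, while $X$ is not
$(n+1)$-homogeneous.
\end{theorem}
{\it Proof.} Let $X$ be the space of the previous section. We check two
assertions.

A. Every bijection between finite strict subsets of $X$ extends to a
bi-Lipschitz homeomorphism of $X$.

B. Some $(n+1)$-element subset of $X$ is not carried onto a strict subset
by any homeomorphism of $X$.

They imply the theorem. Indeed, a set of $n$ points has no tuples of
distinct points and so is strict, and strict sets of $n+1$ points exist by
Lemma \ref{length} (2).

We begin with A. The given points need not lie in $M$, and infinitely many
labels may fail to be $1$-split over them. The next lemma shows that for
almost all labels the failure is small.

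\begin{lemma}\label{move}
Let $P\subset X$ be a finite set whose distinct points are at least $a>0$
apart.
\begin{enumerate}
\item Let a map $u\mapsto u'$ from $P$ onto $P'\subset X$ move points by at
most $\delta\le a/4$. For each label $\alpha$ it lifts to an equivariant
map between the preimages in $X_\alpha$ which moves points by at most
$\delta$. If $\alpha$ is $\tau$-split over $P$, then it is
$(1+8\delta/a)\tau$-split over $P'$.
\item For any $\theta>1$, all but finitely many labels are $\theta$-split
over $P$.
\end{enumerate}
\end{lemma}
{\it Proof.} (1) The lift exists by the definition of a double. Use it to
transport the section $\sigma$ from $P$ to $P'$. Each of the two splitting
inequalities for $u\ne v$ has the form $x\le\tau y$. The corresponding
numbers $x',y'$ for $u',v'$ differ from $x,y$ by at most $2\delta$, and
$y'\ge d(u',v')\ge a/2$. Therefore
$x'\le\tau y'+4\tau\delta\le(1+8\delta/a)\tau y'$.

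(2) Approximate $P$ by a subset of $M$. Almost all labels are $1$-split
over that subset, and we apply (1) to the map from it back to $P$. \qed

\begin{lemma}\label{extend}
Let $B$ be a finite strict structure, $A$ be a $\theta$-closed substructure
of $B$, and $f:A\to X$ be a $\lambda$-embedding with $\tau$-closed image.
Then, for any $\mu>1$, $f$ extends to a $\mu\lambda\theta\tau$-embedding
$B\to X$ with $\mu\tau$-closed image.
\end{lemma}
{\it Proof.} Put $\nu:=\mu^{1/4}$ and $K:=\mu\lambda\theta\tau$. There is
$\delta>0$ with the following property.

$(*)$ Take a $\lambda'$-embedding of $A$ or $B$ into $X$, with
$\lambda'\le K$ and with $\tau'$-closed image. Move the images of the
points and, equivariantly, of their lifts by at most $\delta$. The result
is a $\nu\lambda'$-embedding with $\nu\tau'$-closed image.

Indeed, the non-zero distances and values of $\rho$ in the image are
bounded below by a positive constant depending only on $B$ and $K$, and
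each changes by at most $(n+1)\delta$. The zero values of $\rho$ stay zero,
since $B$ is strict. The claim on closedness is Lemma \ref{move} (1).

By $(*)$, we can move $f$ by at most $\delta$ to a $\nu\lambda$-embedding
$f^\circ:A\to M$ with $\nu\tau$-closed image. Add finitely many labels to
$f^\circ(A)$ to get a finite $C\le M$. Lemma \ref{amalgam} extends
$f^\circ$ to a $\nu^2\lambda\theta\tau$-embedding of $B$ into some
$D\ge C$, with image $\nu\tau$-closed in $D$. By Lemmas \ref{rational} and
\ref{generic} (1), there is a $\nu$-embedding of $D$ into $M$ over $C$ with
$1$-closed image.

The composition is a $\nu^3\lambda\theta\tau$-embedding $B\to M$ extending
$f^\circ$. Its image is $\nu^3\tau$-closed in $X$: the labels of $D$
outside $J_B$ are $\nu^3\tau$-split over it, and the labels outside $J_D$
are $1$-split over it.

Finally, move the points of $f^\circ(A)$ back to those of $f(A)$, leaving
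the other points in place. For $\alpha\in J_A$ move the lifts back to those
given by $f_\alpha$. For the remaining labels of $B$ move them as in Lemma
\ref{move} (1). One more use of $(*)$ gives the required extension. \qed

\vspace{4mm}

Now let $f_0:P\to P'$ be a bijection between non-empty finite strict
subsets of $X$. View $P$ and $P'$ as substructures with no labels. By
strictness, $f_0$ is a $\lambda_0$-embedding for some $\lambda_0$. By Lemma
\ref{move} (2), both $P$ and $P'$ are $t$-closed in $X$ for some $t>1$. Put
$t_0=t_1:=t$ and $t_k:=1+2^{-k}$ for $k\ge2$. List a countable base of
non-empty open sets of $X$ as $U_0,U_1,\dots$, with $U_{2k}=U_{2k+1}$.

We construct $\lambda_k$-embeddings $f_k:A_k\to X$ of finite strict
substructures of $X$, such that $A_k$ is $t_k^2$-closed and $f_k(A_k)$ is
$t_{k+1}$-closed. For $k=0$ take $A_0:=P$.

Given $f_k$, add to $A_k$ a point of $U_k$ by Lemma \ref{length} (2), and
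then finitely many labels by Lemma \ref{move} (2). In this way we get a
finite strict substructure $B$ which is $t_{k+2}$-closed in $X$. Apply
Lemma \ref{extend} with $\theta=t_k^2$ and $\tau=\mu=t_{k+1}$. It extends
$f_k$ to a $\lambda_{k+1}$-embedding $g:B\to X$ with $t_{k+1}^2$-closed
image, where
$$\lambda_{k+1}:=\lambda_k\,t_k^2\,t_{k+1}^2.$$
Put $A_{k+1}:=g(B)$ and $f_{k+1}:=g^{-1}$.

Each of the maps $f_0,f_1^{-1},f_2,f_3^{-1},\dots$ extends the preceding
one, and all the $\lambda_k$ are at most $\lambda_0\prod_kt_k^4<\infty$.
The union of these maps is therefore a bi-Lipschitz bijection between two
subsets of $X$. Both subsets meet every $U_k$, so they are dense. As $X$ is
complete, the union extends to a bi-Lipschitz homeomorphism of $X$. This
proves A.

\section{Case of $n+1$ points and the end of the proof}

Call a loop in $X$ {\sl odd} if there is a two-sheeted covering of $X$ in
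which its lifts are not closed. Call a set $\{x_0,\dots,x_n\}$ of $n+1$
points {\sl linked} if, for any neighborhoods $U_i$ of the $x_i$, there is
an odd loop which for each $i$ is freely homotopic in $X$ to a loop in
$U_i$. These notions refer only to the topology of $X$. So homeomorphisms
of $X$ take linked sets to linked sets.

\begin{lemma}\label{lift}
If a connected set $T\subseteq X_\alpha$ projects to a set of diameter at
most $\eta$, then $T$ has diameter at most $3\eta$.
\end{lemma}
{\it Proof.} Let $p\in T$. The closed $\eta$-balls about $p$ and $-p$ cover
$T$. If they are disjoint, $T$ lies in the first one. Otherwise
$d(p,-p)\le2\eta$, and every point of $T$ is within $3\eta$ of $p$. \qed

\vspace{4mm}

The coverings $X_\alpha$ suffice to recognize odd loops.

\begin{lemma}\label{detect}
A loop $\gamma$ which lifts to a loop in every $X_\alpha$ is not odd.
\end{lemma}
{\it Proof.} Fix a two-sheeted covering of $X$. Cutting $\gamma$ into
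finitely many arcs that lie in evenly covered open sets, we see that all
loops uniformly close to $\gamma$ have the same monodromy as $\gamma$. So
it is enough to approximate $\gamma$ by null-homotopic loops.

Let $\eta>0$ be rational. Parametrize $\gamma$ by the boundary of a square
$Q$. Divide each side into $k$ equal arcs, with $k$ so large that the image
of each arc has diameter at most $\eta$. Let $z_i$,
$i\in\mathbb Z/4k\mathbb Z$, be the division points in cyclic order.
Identify $Q$ with $[0,10k\eta]^2$ carrying the $\ell^1$-metric, so that
$d(z_i,z_{i+1})=10\eta$. Two boundary points of $Q$ are joined by a
boundary arc of length at most twice their distance. Consequently, a map on
$S:=\{z_i\}$ is short as soon as the images of consecutive points are at
most $5\eta$ apart.

As $X$ has no isolated points, we can choose distinct $c_i\in M$ within
$\eta$ of $\gamma(z_i)$. Then $d(c_i,c_{i+1})\le3\eta$. For a label
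$\alpha$, take a closed lift $\tilde\gamma$ of $\gamma$ and lifts
$\tilde c_i$ within $\eta$ of $\tilde\gamma(z_i)$. By Lemma \ref{lift},
$d(\tilde c_i,\tilde c_{i+1})\le5\eta$ for all $i$. So $z_i\mapsto c_i$ is
short and has a short lift to every $M_\alpha$.

Apply Lemma \ref{attach} to the set $Z$ of rational points of $Q$ and to
any finite $C\le M$ containing the $c_i$. We obtain a short map $Q\to X$
with $z_i\mapsto c_i$. Its restriction to the boundary is a null-homotopic
loop within $12\eta$ of $\gamma$. \qed

\begin{lemma}\label{not-strict}
A linked set is not strict.
\end{lemma}
{\it Proof.} Let $\{x_0,\dots,x_n\}$ be linked and $\eta>0$. Take an odd
loop which is freely homotopic, for each $i$, to a loop $\gamma_i$ in the
$\eta$-ball about $x_i$. By Lemma \ref{detect}, its lifts to some
$X_\alpha$ are not closed. The same then holds for every $\gamma_i$, with
the same $\alpha$.

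Thus a lift of $\gamma_i$ joins two opposite points of $X_\alpha$. By Lemma
\ref{lift} they are at most $6\eta$ apart. So $h_\alpha\le3\eta$ at a point
of $\gamma_i$, and $h_\alpha(x_i)\le4\eta$. Now (S3) gives
$\rho(\bar x)\le4(n+1)\eta$. As $\eta$ is arbitrary, $\rho(\bar x)=0$. \qed

\begin{lemma}\label{exists}
There is a linked set in $X$.
\end{lemma}
{\it Proof.} Let $W$ be the union of circles $O_k$ of lengths $2^{-k}$,
$k\ge1$, joined at one point $o$, with the path metric. Write
$|w|:=d(w,o)$. Let $W_k$ be the two-sheeted covering of $W$ which unwinds
$O_k$ only, again with the path metric. It is a circle of length $2^{1-k}$
with a copy of $\bigcup_{l\ne k}O_l$ attached at each of two antipodal
points. With the sum metrics, $[0,n]\times W_k$ is a double of
$[0,n]\times W$, of height
$$h_k(t,w)=2^{-k-1}+d(w,O_k)\ge|w|.$$

Let $N$ be the set of $(t,w)\in[0,n]\times W$ with $t$ and $|w|$ rational
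and $w\ne o$. It is countable and dense. Give it the labels $k\ge1$, the
numbers $r_k:=2^{-k-1}$, the restrictions of the above doubles, and the
function
$$\rho(\bar u):=\min\Big\{m(\bar u),\sum_i|w_i|\Big\},\qquad
u_i=(t_i,w_i).$$
This is a rational strict structure.

It is also finitary. Indeed, a finite subset of $N$ misses
$[0,n]\times O_k$ for almost all $k$. For such $k$, lift it using one of
the two copies of $\bigcup_{l\ne k}O_l$. This section $\sigma$ is
isometric, and
$$d(\sigma(t,w),-\sigma(t',w'))=|t-t'|+|w|+2^{-k}+|w'|
\ge h_k(t,w)+h_k(t',w').$$

Identify a point of $N$ with a point of $M$, both taken with no labels. By
Lemma \ref{generic} (2) there is a $1$-embedding $N\to M$. Passing to
completions, we get an isometric embedding $\iota:[0,n]\times W\to X$. For
each $k$ it is covered by an equivariant embedding of $[0,n]\times W_k$
into one of the $X_\alpha$.

Hence the loops $\iota(\{t\}\times O_k)$ are odd. For fixed $k$ they are
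freely homotopic to each other, and as $k\to\infty$ they shrink to
$\iota(t,o)$. So the $n+1$ distinct points $\iota(0,o),\dots,\iota(n,o)$
form a linked set. \qed

\vspace{4mm}

Every homeomorphism of $X$ takes the set of Lemma \ref{exists} to a linked
set, which by Lemma \ref{not-strict} is not strict. This is assertion B,
and Theorem \ref{main} follows. \qed

\section{Remarks on the case of compact spaces}

The space $X$ is not locally compact. Applying Lemma \ref{attach}
repeatedly to two-point spaces, we find, for any $u\in M$ and any rational
$\eta>0$, infinitely many points at distance $\eta$ from $u$ and $2\eta$
from each other. So Theorem \ref{main} does not decide Burgess's question
for metric continua. It shows that an affirmative answer cannot follow from
completeness, separability, connectedness and the local connectedness
provided by \cite{Ungar}.

\vspace{4mm}

{\it Remarks.} 1. For each $N$, the ordered strict $N$-element sets form an
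open subset of $X^N$, which is dense by Lemma \ref{length} (2). By
assertion A it lies in a single orbit of the homeomorphism group. So the
failure of $(n+1)$-homogeneity is confined to a nowhere dense set of
configurations, as is the failure of $3$-transitivity for the collineations
of the real projective plane.

2. A connected countable dense homogeneous space is $N$-homogeneous for all
$N$, by \cite{vM13}. Hence $X$ is not countable dense homogeneous.

\end{document}
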